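# Boundedness quantifiers and paths in infinite trees: a larger decidable logic and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk proved that weak MSO with the unbounding quantifier U and path quantifiers has decidable satisfiability over infinite trees. We prove decidability for a strictly stronger logic. It contains full MSO, simultaneous unboundedness with path parameters, and a nestable bound quantifier for weak cost formulas, which subsumes the recurrence quantifier R. The only restrictions concern the parameters of these quantifiers. We show that allowing R a single path parameter makes satisfiability undecidable, which refutes the first conjecture of Bojańczyk's paper. We also prove the decidability asserted in its second conjecture, on ωB- and ωS-regular path conditions.

## 1. Results

A *tree* is a map $t:\{0,1\}^*\to A$ with $A$ finite, and $t|x$ is its subtree at $x$. Incomplete trees are handled by padding and relativisation. A *path* is a connected chain of nodes, finite or infinite. A *branch* is an infinite path from the root. We consider two quantifiers over finite sets.

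- $\mathsf U(X_1,\dots,X_k)\,\varphi$ says that for every $n$, the formula $\varphi$ holds for some finite sets $X_1,\dots,X_k$, all of size at least $n$. The case $k=1$ is the usual U.
- $\mathsf RX\,\varphi$ says that infinitely many sets $X$ of the same finite size satisfy $\varphi$.

### Previous results

Bojańczyk [3] proved that satisfiability is decidable for WMSO+UP, which is weak MSO with unary U and path quantifiers. His result also allows a prefix of existential set quantifiers. Badyl and Parys [1] describe it as the strongest decidability result in this line, and I know of no later improvement. Full MSO+U is undecidable, already on ω-words [6].

Bojańczyk and Toruńczyk [7] introduced R and studied it on ω-words. Model checking on recursion schemes is decidable for weak MSO with tuple U [1], and for a restricted mixture of MSO and unary U [12]. These results do not concern satisfiability on trees. Vanden Boom [13] decided domination for weak cost formulas on trees. There the bounds are uniform over all trees and are not nested inside formulas.

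The paper [3] ends with two conjectures:

1. WMSO+UP remains decidable after adding R.
2. Satisfiability is decidable for "every path is in $L$", where $L$ is ωB- or ωS-regular in the sense of [5].

### New results

The logic $\mathcal L$ has variables of three sorts: arbitrary sets, paths, and finite sets. Nodes are treated as singleton finite sets. It has the atomic formulas of MSO, Boolean connectives, quantifiers of all three sorts, and two further rules.

**(U)** If $\varphi\in\mathcal L$, then $\mathsf U(X_1,\dots,X_k)\,\varphi\in\mathcal L$, provided its free variables are finite-set or path variables.

**(B)** A *cost formula* $\alpha(N)$ is built from formulas of $\mathcal L$ and atoms $|X|\le N$, using $\wedge$, $\vee$, and both quantifiers over finite sets. If all its free variables other than $N$ are finite-set variables, then $\exists N\,\alpha(N)\in\mathcal L$. Here $N$ ranges over $\mathbb N$.

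These rules can be negated and nested freely. Rule (B) expresses R with finite-set parameters, since, with $X,Y$ ranging over finite sets,
$$\mathsf RX\,\varphi\iff\exists N\,\forall Y\,\exists X\,(|X|\le N\wedge X\not\subseteq Y\wedge\varphi).$$

**Theorem 1.** Satisfiability of $\mathcal L$ over infinite trees is decidable.

The logic $\mathcal L$ contains WMSO+UP, and it defines languages outside even existential WMSO+UP (Section 5). Special cases of Theorem 1 are satisfiability on trees for WMSO+U+R and for the tuple logic of [1]. The proof does not use the theorem of [3].

By [6], rule (U) cannot be given arbitrary set parameters. The next theorem shows that rule (B) cannot be given even one path parameter, and that Conjecture 1 is false.

**Theorem 2.** Satisfiability is undecidable for sentences "every branch $\pi$ satisfies $\varphi(\pi)$", where $\varphi$ is in WMSO+R and does not use U. It is also undecidable who wins a game on a finite graph with an ωBS-regular winning condition.

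Conjecture 2 is true, even with an additional MSO constraint. We read a branch as a word over $A\times\{0,1\}$ that records labels and directions.

**Theorem 3.** Games on finite graphs with an ωB- or ωS-regular winning condition are decidable. Given such a language $L$ and an MSO sentence $\theta$, one can decide whether $\theta$ has a model all of whose branches are in $L$.

We use standard facts about MSO, its types, and parity automata. We also use the Büchi–Landweber theorem [8]: the winner of an ω-regular game on a finite graph is computable and has a finite-memory winning strategy. Other cited results are stated where they are needed.

## 2. Promise games

The games below are a simple form of the games with bound guess actions of Colcombet and Göller [10]. We give a direct proof for this form, by finite-memory pumping as in [4].

A *promise game* is played by Eve and Adam on a finite graph without dead ends, with an ω-regular winning condition $W$. There are finitely many counters. Each has an owner, a *value* and a *bound*, the last two initially 0. An edge carries at most one of these operations:

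- *increment* a counter;
- *reset* its value to 0;
- *renew* it: its value becomes 0 and its owner announces a new bound in $\mathbb N$.

Every play begins by renewing all counters. If a value exceeds its bound, the owner loses at once. If this never happens, $W$ decides the winner.

**Lemma 4.** In a promise game one player has a winning strategy, and one can compute which.

*Proof.* Consider the following ω-regular game on the same graph, with no numbers. A counter is *broken* in a play if it is incremented infinitely often but reset or renewed only finitely often. If there are broken counters, take the one whose last renewal is earliest; its owner loses. Otherwise $W$ decides.

Let $P$ be the winner of this game. Fix a finite-memory winning strategy with $m$ configurations, where a configuration is a vertex together with a memory state. In the promise game, $P$ follows this strategy. When renewing a counter, $P$ announces
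$$m\prod_\delta(b_\delta+2),$$
where $\delta$ ranges over the opponent's counters and $b_\delta$ is the current bound of $\delta$.

Suppose a counter $\gamma$ of $P$ is the first to exceed its bound. After each increment of $\gamma$ since its last reset or renewal, record:

- the configuration;
- for each opposing counter $\delta$, its value if it has not been renewed since the last renewal of $\gamma$, and $\bot$ otherwise.

Two records coincide. Repeat the segment between them forever. This gives a play of the ω-regular game that follows the strategy and in which $\gamma$ is broken.

Consider an opposing counter whose last renewal in this play precedes that of $\gamma$. It has the same value at both ends of the segment. If the segment increments it, the segment therefore also resets it, so it is not broken. Hence $P$ loses this play, a contradiction.

So $P$ is never the first to exceed a bound. If no bound is ever exceeded, no counter is broken, and $P$ wins by $W$. ∎

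## 3. Claim systems

A *cost automaton* is a nondeterministic Büchi tree automaton with counters, initially 0. A transition sends to each child a state and a finite sequence of counter actions. A run is accepting if every branch visits accepting states infinitely often.

- In a *B-automaton* $\mathcal B$, the actions are increment and reset. The value of a run is the supremum of all counter values. We write $\mathcal B_q(t)$ for the infimum of the values of accepting runs from state $q$.
- An *S-automaton* $\mathcal S$ also has the action *check*. The value of a run is the infimum of the checked counter values. We write $\mathcal S_q(t)$ for the supremum of the values of accepting runs from $q$.

Here $\inf\emptyset=\infty$ and $\sup\emptyset=0$. A cost formula is *weak* if the $\mathcal L$-formulas from which it is built are in plain WMSO. We use the following consequence of Vanden Boom's equivalence and simulation theorems ([13]; see also [11]).

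**Fact 5.** From a weak cost sentence $\alpha(N)$ one can compute a B-automaton $\mathcal B$, an S-automaton $\mathcal S$, and states $q,q'$, such that for every tree $t$,
$$t\models\exists N\,\alpha(N)\iff\mathcal B_q(t)<\infty\iff\mathcal S_{q'}(t)<\infty.$$

One transition changes counter values by a bounded amount, and there are finitely many transitions. This gives two observations.

**(3.1)** $\mathcal B_q(t)<\infty$ iff some transition from $q$ on the root label leads to states $q_0,q_1$ with $\mathcal B_{q_d}(t|d)<\infty$ for $d=0,1$.

**(3.2)** $\mathcal S_q(t)=\infty$ iff some check-free transition from $q$ on the root label leads to states $q_0,q_1$ with $\mathcal S_{q_d}(t|d)=\infty$ for $d=0,1$.

A *claim system* over $A$ consists of an MSO sentence $\theta$, a B-automaton $\mathcal B$, an S-automaton $\mathcal S$, and, for each letter $a$, a set $b(a)$ of states of $\mathcal B$ and a set $s(a)$ of states of $\mathcal S$. A *model* is a tree $t\models\theta$ such that at every node $x$,
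$$\mathcal B_q(t|x)<\infty\ \text{ for all } q\in b(t(x)),\qquad \mathcal S_q(t|x)=\infty\ \text{ for all } q\in s(t(x)).$$

**Proposition 6.** It is decidable whether a claim system has a model.

*Proof.* We construct a promise game that Eve wins iff there is a model. The claims concern infinitely many runs. The game represents them by boundedly many *tokens*, ordered by time of creation.

A B-token has a state of $\mathcal B$ and private copies of its counters, owned by Eve. An S-token has a state of $\mathcal S$, private copies of its counters, owned by Adam, and a set of *flagged* counters. The game also stores a state of a parity automaton for $\theta$, and a set $H$ of states of $\mathcal S$. Initially there are no tokens and $H=\emptyset$.

Each round corresponds to a node and has four steps.

1. Eve chooses a letter $a$, and $s(a)$ is added to $H$.
2. For each $q\in b(a)$, a B-token in state $q$ is created and its counters are renewed. While two B-tokens have the same state, the **younger** is removed; we say that the older absorbs it.
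3. The node is a *breakpoint* if every S-token has been in an accepting state at some node after the previous breakpoint, possibly the current node. At a breakpoint, for each $q\in H$, an S-token in state $q$ is created with no flags, and its counters are renewed. Then, while two S-tokens have the same state and flags, the **older** is removed. The younger absorbs it, keeps its own flags, and has all its counters reset. S-tokens are created and removed only at breakpoints.
4. Eve chooses a transition on $a$ for the parity automaton and for each token. She also chooses a check-free transition on $a$ for each state in $H$. She loses if she cannot. Adam chooses a direction, and all states, including those in $H$, move to their successors in that direction.

In step 4, a B-token executes its counter actions literally. An S-token executes an action on a counter $\gamma$ as follows.

- *Increment.* If $\gamma$ is flagged, nothing happens. Otherwise Adam chooses between incrementing it and flagging it.
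- *Reset.* The counter is reset and unflagged.
- *Check.* Eve loses unless $\gamma$ is flagged.

Immediate losses are implemented by a sink. The condition $W$ requires that the parity run is accepting, that there are infinitely many breakpoints, and that each B-token that is never removed visits accepting states infinitely often.

There is a computable bound $K$ on the number of tokens present at any moment. Reusing the counters of removed tokens gives a finite promise game with an ω-regular condition $W$.

**From a model to a strategy.** Eve plays the model $t$ and an accepting parity run. By (3.2), she can maintain $\mathcal S_q(t|x)=\infty$ for all $q\in H$ at the current node $x$.

For each new B-token, she fixes an accepting run of finite value, announces this value for its counters, and follows the run. For each new S-token, let $b$ be the largest bound that Adam announces for it. She fixes an accepting run of value greater than $Kb$ and follows it. This satisfies $W$ and respects her bounds, so it remains to consider checks.

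An S-token absorbs fewer than $K$ tokens, since they were all present when it was created. Suppose its counter $\gamma$ is unflagged and Adam has not yet lost. Then every increment since the start of the fixed run, or since that run last reset $\gamma$, was executed in the game. Absorptions divide these increments into at most $K$ groups, each of size at most $b$. So $\gamma$ has value at most $Kb$ in the fixed run, and the run does not check it now. Hence Eve wins.

**From a strategy to a model.** Fix a winning strategy for Eve. Let Adam always announce the depth of the current node. Let him flag a counter exactly when an increment would exceed its bound. He never exceeds a bound, and only his directions remain free. Eve's responses therefore define a tree $t\models\theta$, with tokens and transitions at every node.

Let $q\in b(t(x))$. Define a run on $t|x$ by following the token created for $q$ at $x$, and passing to the absorbing token whenever the current one is removed. Only tokens already present at $x$ are used. The counters of the run are thus bounded by the sum of their finitely many bounds. On each branch the run eventually follows one token forever, so it is accepting. Hence $\mathcal B_q(t|x)<\infty$.

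Let $q\in s(t(x))$ and $n\in\mathbb N$. Define a run on $t|x$ by following the check-free transitions chosen for $H$ until the first breakpoint of depth at least $n$. There, follow the new token in the current state. Afterwards, pass to absorbing tokens as before. All tokens used were created at depth at least $n$, so all their bounds are at least $n$.

While the run follows tokens, each counter $\gamma$ satisfies this invariant:

- if $\gamma$ is unflagged, its value in the run is at least its value in the game;
- if $\gamma$ is flagged, its value in the run is at least $n$.

Counter actions preserve the invariant by Adam's rule. Absorptions preserve it because the flags agree and the game values become 0. Only flagged counters are checked, so the run has value at least $n$.

Between consecutive breakpoints the run follows a single token, which visits an accepting state. So the run is accepting. As $n$ was arbitrary, $\mathcal S_q(t|x)=\infty$.

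Thus $t$ is a model. Lemma 4 completes the proof. ∎

## 4. Proof of Theorem 1

A *scheme* over $A$ is a claim system over an alphabet $A\times A'$ such that every tree over $A$ is the projection of a model. A formula is *reducible* if one can compute a scheme and an MSO formula with the same free variables, such that the two formulas are equivalent in all models of the scheme, under all valuations that respect sorts.

Schemes can be applied in succession: conjoin their sentences and take disjoint unions of their automata. Finite sets and paths are MSO-definable. Hence reducibility is preserved by Boolean connectives and by quantifiers of all three sorts.

We show that it is also preserved by (B) and (U). Every sentence of $\mathcal L$ is then reducible, and Theorem 1 follows by adding its MSO translation to the scheme and applying Proposition 6.

### 4.1 Rule (B)

A *prefix* is a finite set of nodes closed under ancestors. Its *frontier* consists of the minimal nodes outside it.

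**Lemma 7.** If a cost formula $\alpha(N,\bar Z)$, with finite-set parameters $\bar Z$, is built from reducible formulas, then $\exists N\,\alpha$ is reducible.

*Proof.* After applying a scheme, we may assume that $\alpha$ is built from MSO formulas $\chi(\bar Y)$ whose free variables are finite-set variables.

Take a parity automaton for each $\chi$, reading $\bar Y$ as additional label bits. Label every node by the states from which its subtree is accepted when these bits are 0. This labelling is MSO-definable, so a scheme can enforce it. Now $\chi(\bar Y)$ says that on some prefix containing $\bar Y$ there is a partial run, from the initial state, whose frontier states belong to these labels. This is a WMSO formula. We may therefore assume that $\alpha$ is weak.

Apply Fact 5, treating $\bar Z$ as label bits. Extend each label by a set of claimed $\mathcal B$-states and a set of claimed $\mathcal S$-states. The claims refer to the subtree with all $\bar Z$-bits equal to 0.

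Let $\mathrm{Fin}(\bar Z)$ say that on some prefix containing $\bar Z$, the automaton $\mathcal B$ has a partial run from its initial state whose frontier states are all claimed. Define $\mathrm{Inf}(\bar Z)$ in the same way, using check-free partial runs of $\mathcal S$. Both are MSO formulas. Add the requirement
$$\forall\bar Z\,\big(\mathrm{Fin}(\bar Z)\vee\mathrm{Inf}(\bar Z)\big).$$

By (3.1), (3.2) and Fact 5, labelling a tree with all true claims satisfies this requirement, so we have a scheme. In any model, $\mathrm{Fin}$ implies $\exists N\,\alpha$, and $\mathrm{Inf}$ implies its negation. So $\mathrm{Fin}$ is the required formula. ∎

Let $\mathcal L_0$ be the fragment of $\mathcal L$ without rule (U). By Lemma 7, every formula of $\mathcal L_0$ is reducible. A scheme can therefore enforce any $\mathcal L_0$-sentence about new labels, provided every tree has a labelling that satisfies it.

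### 4.2 Unboundedness along a branch

A function $w$ from nodes to $\mathbb N\cup\{\infty\}$ is *cost-definable* if "$w(y)\le N$" is a cost formula built from $\mathcal L_0$-formulas, with free variables $y$ and $N$. The next lemma adapts the witness sets of [3].

**Lemma 8.** If $w$ is cost-definable, then the property $\limsup_{y\in\pi}w(y)=\infty$ of a branch $\pi$ is reducible.

*Proof.* Add a label for a set $M$ of nodes containing the root. For a non-root node $y$, let $r(y)$ be its nearest proper ancestor in $M$. Require:

- (a) for each $r\in M$, the function $w$ is bounded on $\{y\notin M:r(y)=r\}$;
- (b) for each $N$, the set $\{r(y):y\in M,\ y\text{ is not the root},\ w(y)\le N\}$ is finite.

Condition (a) is directly expressible in $\mathcal L_0$. Condition (b) is the negation of
$$\exists N\,\forall Y\,\exists y\in M\,\big(r(y)\notin Y\wedge w(y)\le N\big),$$
where $Y$ ranges over finite sets and $y$ over non-root nodes.

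Such a set $M$ always exists: going down the tree, put $y$ in $M$ iff $w(y)$ is at least the depth of $r(y)$.

If $\pi$ meets $M$ finitely often, then $w$ is eventually bounded on $\pi$ by (a). Otherwise $w$ tends to infinity on $\pi\cap M$ by (b). So the property says that $\pi$ meets $M$ infinitely often. ∎

### 4.3 Rule (U)

**Lemma 9.** If $\psi$ is reducible, then so is $\mathsf U(X_1,\dots,X_k)\,\psi$, provided its parameters are finite sets and paths.

*Proof.* We may assume that $\psi$ is in MSO. Let $Q$ be the finite set of MSO types, of the quantifier rank of $\psi$, of trees with a valuation of $\bar X$ and the parameters. The type of a tree is computable from the types of its two subtrees, its root label, and the variables that contain the root.

**Step 1: reduction to one branch.** Let $\nu$ be a valuation of the parameters. Define $\mathrm{Unb}_\nu(x)$ to be the set of pairs $(q,J)$, with $q\in Q$ and $J\subseteq\{1,\dots,k\}$, that have the following property. For every $n$, some finite sets $\bar X$ inside $t|x$ give this subtree type $q$ and satisfy $|X_j|>n$ for all $j\in J$.

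The formula $\mathsf U\bar X\,\psi$ holds iff $\mathrm{Unb}_\nu(\text{root})$ contains $(q,\{1,\dots,k\})$ for some type $q$ satisfying $\psi$. As in [1], the pigeonhole principle gives a composition rule.

**(4.1)** The set $\mathrm{Unb}_\nu(x)$ consists of the pairs $(q,J_0\cup J_1)$ such that $(q_d,J_d)\in\mathrm{Unb}_\nu(xd)$ for $d=0,1$, and $q$ is composed from $q_0,q_1$ for some choice of the variables $X_j$ that contain $x$.

In the subtree of any sufficiently deep node $x$, some set $P$ of path parameters coincides with one infinite path starting at $x$, and all other parameters are empty. MSO can choose a prefix whose frontier nodes have this form and evaluate (4.1) on it.

It therefore suffices to fix $P$ and to define $\mathrm{Unb}_\pi(x)$ for branches $\pi$ and nodes $x\in\pi$. Here the valuation assigns $\pi$ to the variables in $P$ and $\emptyset$ to the other parameters.

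For $P=\emptyset$ we write $\mathrm{Unb}_\emptyset$. It is definable in $\mathcal L_0$, because $(q,J)\notin\mathrm{Unb}_\emptyset(x)$ is equivalent to
$$\exists N\,\forall\bar X\,\Big(\bar X\text{ lies in }t|x\text{ and gives it type }q\ \to\ \bigvee_{j\in J}|X_j|\le N\Big).$$
From now on assume $P\neq\emptyset$.

**Step 2: threads.** Let $y'$ be a child of $y$. Define $\beta_{y'}:Q\to Q$ to compute the type at $y$ from the type at $y'$, assuming that $y$ belongs exactly to the variables in $P$ and that all variables are empty in the sibling's subtree. For $y\in\pi$, let $\tau_y$ be the type at $y$ when $\bar X$ is empty. Along $\pi$ we have $\tau_y=\beta_{y'}(\tau_{y'})$.

A *thread* starts at a node $x$ with arbitrary sets $S_x\subseteq Q\times2^{\{1,\dots,k\}}$ and $C_x\subseteq Q$. It assigns a *value* $(S_y,C_y)$ to every descendant $y$ of $x$ by two rules:

- $C_{y'}=\beta_{y'}^{-1}(C_y)$;
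- $S_{y'}$ consists of the pairs that can be combined by (4.1) with a member of $\mathrm{Unb}_\emptyset(\text{sibling of }y')$ to give a member of $S_y$, the parameters containing $y$ being those in $P$.

Threads do not depend on a branch, and they are definable in $\mathcal L_0$.

Consider a thread starting at $x\in\pi$. Call it *positive on $\pi$* if $S_x$ meets $\mathrm{Unb}_\pi(x)$. By (4.1), this is equivalent to $S_y$ meeting $\mathrm{Unb}_\pi(y)$, for any later $y\in\pi$.

A sequence of types $(p_y)$ along $\pi$ is *compatible* if $p_y=\beta_{y'}(p_{y'})$ throughout. Call the thread *exact on $\pi$* if $(\tau_y)$ is the one and only compatible sequence with $p_x\in C_x$. Again, $x$ can be replaced by any later node of $\pi$.

So if two threads have the same value at a node of $\pi$, they agree on positivity and on exactness.

Distinct compatible sequences differ at all sufficiently deep nodes. There are therefore at most $|Q|$ of them, and:

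**(4.2)** For every sufficiently deep $y\in\pi$, any thread starting at $y$ with $C_y=\{\tau_y\}$ is exact on $\pi$.

**Step 3: measuring a thread.** Fix a thread starting at $x$. Let $y$ be a descendant of $x$, and let $p\in Q$. An *$N$-witness for $(y,p)$* consists of a pair $(q,J)\in S_x$ and finite sets $\bar X$, inside $t|x$ and outside $t|y$, such that:

- $|X_j|>N$ for all $j\in J$;
- placing type $p$ at $y$ and composing upwards gives type $q$ at $x$, when the variables in $P$ follow the path from $x$ to $y$ and the other parameters are empty.

Let $v(y)$ be the least $N$ such that for some $p\in C_y$ there is no $N$-witness for $(y,p)$, and $\infty$ if there is no such $N$. The condition $v(y)\le N$ is a cost formula of the same form as in Step 1, with node parameters $x,y$.

*Claim.* A thread that is exact on $\pi$ is positive on $\pi$ iff $\limsup_{y\in\pi}v(y)=\infty$.

Suppose the limsup is infinite. Since $\tau_y\in C_y$, for each $N$ some $(y,\tau_y)$ with $y\in\pi$ has an $N$-witness. One pair $(q,J)\in S_x$ occurs for infinitely many $N$, and it belongs to $\mathrm{Unb}_\pi(x)$.

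Conversely, suppose the thread is positive, and fix $N$. Positivity provides finite sets that form an $N$-witness for $(y,\tau_y)$, for some deep $y\in\pi$. For all sufficiently deep $z\in\pi$, the maps $\beta$ send every $p\in C_z$ back to $\tau_y$. Otherwise König's lemma would give a second compatible sequence through $C_x$. The same sets are then an $N$-witness for $(z,p)$ for every $p\in C_z$, so $v(z)>N$. This proves the claim.

**Step 4: finitely many functions suffice.** Order the threads that reach a node by age. An earlier starting node is older, and ties are broken by a fixed order on initial values. A *leader* at $y$ is the oldest thread with a given value at $y$. Number the leaders at $y$ from oldest to youngest. Their number is the number of possible values.

Let $w_i(y)$ be $v(y)$ for the $i$-th leader at $y$. These finitely many functions are cost-definable.

Follow any thread along $\pi$, and consider the leader with the same value. This leader can change only to an older one, so it is eventually constant. From then on its number cannot increase, because every older leader at a node was already a leader at the parent. Its number is thus eventually a constant $i$.

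Apply the claim to this eventual leader. It shows that an exact thread is positive iff $\limsup_{y\in\pi}w_i(y)=\infty$.

**Step 5: the formula.** To test whether $(q,J)\in\mathrm{Unb}_\pi(x)$, propagate $S_x=\{(q,J)\}$ down $\pi$. By (4.2) and Step 4, membership holds iff there are a descendant $y\in\pi$ of $x$ and a number $i$ such that:

1. the thread starting at $y$ with value $(S_y,\{\tau_y\})$ is exact on $\pi$;
2. its leader has number $i$ at almost all nodes of $\pi$;
3. $\limsup_{z\in\pi}w_i(z)=\infty$.

Conditions 1 and 2 are in $\mathcal L_0$. Condition 3 is reducible by Lemma 8. ∎

This completes the proof of Theorem 1.

## 5. The extension is strict

Let $T$ be the set of words $a^{n_1}ba^{n_2}b\cdots$ with $n_i\to\infty$. A *comb* is an incomplete tree consisting of one branch with a leaf attached at each node. Combs are among the trees considered in [3].

**Proposition 10.** The set of combs whose branch is labelled by a word in $T$ is definable in $\mathcal L$, but not in existential WMSO+UP.

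*Proof.* Definability follows by using $\neg\mathsf RX$ "$X$ is a maximal block $a^nb$ of the branch".

On combs, path quantification is first-order. A definition in existential WMSO+UP would therefore make $T$ the projection of a WMSO+U language of ω-words. By [2], that language is recognised by a deterministic max-automaton. Such an automaton has operations $c:=0$, $c:=c+1$ and $c:=\max(d,e)$, and acceptance depends only on which counters are unbounded. Take an accepted word.

Reading a factor from a given state sets each counter $c$ to the maximum of a constant and some terms $d+k_{dc}$. The *profile* of the factor records:

- the final state;
- which terms are present, and which of them have $k_{dc}>0$;
- which pairs $(d,c)$ give a term for some prefix of the factor.

Replace some maximal $a$-blocks by shortest factors that project into $a^*$ and have the same profile. There are finitely many profiles. So some $K\ge1$ bounds both the length of a replacement and the number of increments in it.

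By induction, outside the replacements each old counter value $u$ becomes at most $K(u+1)$. Inside a replacement, $c$ is at most $K$, or at most $K$ plus the entry value of a counter $d$ that also flowed into $c$ in the old block. Hence bounded counters remain bounded.

Finitely many replacements change later values by a bounded amount. We can therefore make infinitely many replacements, waiting before the $j$-th until every originally unbounded counter has exceeded $j$. The resulting word is accepted, but it has infinitely many blocks of length at most $K$. This is a contradiction. ∎

## 6. Proof of Theorem 2

We reduce from halting of two-counter machines. An instruction changes the control state and increments a counter, decrements a positive counter, or tests that a counter is zero. Both counters start at 0, and no instruction leaves the final state.

### 6.1 Displays

A *display* is a finite sequence of *items*, each consisting of an instruction and a number $n\in\mathbb N$. The first two items initialise the two counters. The remaining instructions form a path in the control graph from the initial state to the final state. They need not respect the counter values.

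Each item has a *pair* of numbers, called its left and right ends, and a *colour* in $\{0,1\}$. If the previous item for the same counter has pair $(x,y)$, these are defined as follows.

| Instruction | Pair | Colour |
|---|---|---|
| initialise | $(0,n)$ | 0 |
| increment | $(y,n)$ | changed |
| decrement | $(n,x)$ | changed |
| zero test | $(0,y)$ | unchanged |

For a display $D$, let $h_D(n)$ be the maximum of $n+1$ and all numbers $\min(y,y')$, where $(x,y)$ and $(x',y')$ are pairs of opposite colours in $D$ with $x,x'\le n$. This function is nondecreasing. Call an item *narrow* if its pair satisfies $y\le h_D^3(x)$, where the exponent denotes iteration.

**Lemma 11.** A display with no narrow item describes a correct halting run.

*Proof.* Write $h=h_D$ and $s(n)=\min\{k:n\le h^k(0)\}$. Then $s$ is nondecreasing and $s(0)=0$. Moreover,
$$s(h(n))\le s(n)+1\qquad\text{and}\qquad h^{s(n)}(0)\le h(n).$$
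By the second inequality, $s(y)\le s(x)+2$ implies $y\le h^3(x)$. So every pair satisfies $s(y)\ge s(x)+3$.

The *core* of an item is the open real interval $(s(x)+\frac12,\ s(y)-\frac12)$. Its length is at least 2. For items of opposite colours, $\min(y,y')\le h(\max(x,x'))$, so their cores are disjoint by the first inequality.

Each connected component of the union of all cores therefore has a single colour and length at least 2. Number the components $0,1,2,\dots$ from left to right. The *rank* of an item is the number of the component containing its core.

An item with left end 0 has rank 0. Items of opposite colours with pairs $(x,y)$ and $(y,z)$ have consecutive ranks, in this order. Indeed, their cores lie in different components and are separated by a gap of length 1, which cannot contain another component.

Thus initialisation gives rank 0, an increment raises the rank by one, and a decrement lowers it by one. At a zero test, the old and new cores have the same right end, so they intersect, and the old rank was 0. The ranks are therefore the counter values of a correct run. ∎

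### 6.2 The game

In each step Eve writes a letter and Adam answers with a bit. A strategy for Eve is exactly a tree, and its plays are the branches.

An item with instruction $\iota$ and number $n$ is written $\iota\,a^n\,?_1\,?_2$. Adam's bit at $?_1$ says whether he *marks* the item. His bit at $?_2$ says whether he *stops* at it. His other bits are ignored.

A *round* is either *completed*, meaning a whole display with no stop, or *stopped*, meaning a prefix of a display that ends at its first stop. The *cost* of a completed round is its length as a word. The cost of a stopped round is the left end of its last item.

A finite or infinite sequence of numbers *diverges* if each number occurs in it only finitely often. Eve wins if all of the following hold.

- **(W0)** The play is an infinite sequence of rounds.
- **(W1)** The costs of the rounds do not diverge.
- **(W2)** The right ends of the stopped items diverge.
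- **(W3)** If the right ends of the marked items diverge, then for some colour the left ends of the marked items of that colour diverge.

Condition (W0) is ω-regular, and hence definable in WMSO on words. Each end of an item is either 0 or the length of a WMSO-definable block of $a$'s in the same round. Represent that end by this block together with the last position of the item. Represent the cost of a completed round by all its positions.

Within each of the five sequences in (W1)–(W3), distinct terms then have distinct representing sets, whose sizes differ from the terms by at most one. So non-divergence is expressed by a single R. Relativising to a branch gives a sentence of the form in Theorem 2, which is satisfiable iff Eve wins.

On words satisfying (W0), each non-divergence condition is also recognised by an ωB-automaton. It guesses one representing set in each of infinitely many rounds and checks that their sizes are bounded. By [5], complements of ωB-regular languages are effectively ωS-regular, and ωBS-regular languages are effectively closed under union and intersection. So the winning condition is ωBS-regular.

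It remains to prove that Eve wins iff the machine halts.

### 6.3 If the machine halts

Fix a halting run with counter values at most $m$. Eve maintains numbers
$$0=\ell_0<\ell_1<\dots<\ell_{m+1}.$$
In each round she displays the run so that an item with resulting counter value $i$ has pair $(\ell_i,\ell_{i+1})$. Its colour is $i\bmod2$. When Adam stops at such an item, she replaces $\ell_{i+1},\dots,\ell_{m+1}$ by increasing numbers larger than all those used so far. Condition (W0) holds.

Suppose there are finitely many stops. Then the cost is eventually constant, which gives (W1), and (W2) is trivial. Only finitely many pairs occur. So the premise of (W3) implies that there are finitely many marks, and its conclusion follows.

Otherwise, let $i$ be the least counter value at which Adam stops infinitely often. Then $\ell_0,\dots,\ell_i$ are eventually constant, while $\ell_{i+1}$ tends to infinity. Stops at value $i$ give (W1). Almost all stops have right end at least $\ell_{i+1}$, which gives (W2).

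For (W3), assume that the marked right ends diverge. Items with value below $i$ have bounded right ends, so only finitely many of them are marked. Items with value above $i$ have left ends tending to infinity. So the colour opposite to $i\bmod 2$ satisfies the conclusion.

### 6.4 If the machine does not halt

Suppose Eve has a winning strategy. By Lemma 11, every display has a narrow item. We construct a play against her strategy.

Adam marks an item with pair $(x,y)$ iff $x<y$ and he has not yet marked an item with the same pair and colour. At the start of a round, let $D$ be the display that Eve would complete if he marked in this way and never stopped. It exists by (W0).

- If $D$ has not been completed earlier in the play, he lets her complete it.
- Otherwise, he stops at a narrow item of $D$.

The marked right ends diverge, since each $y$ is the right end of at most $2y$ marked items. By (W3), there is a colour $c$ whose marked left ends diverge. For each $x$, only finitely many pairs $(x,y)$ of colour $c$ therefore occur in the play. So there is a nondecreasing $h:\mathbb N\to\mathbb N$, with $h(n)>n$, such that $y\le h(x)$ for every pair of colour $c$ in the play.

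Of two items with opposite colours, one has colour $c$. Hence $h_D\le h$ for every display $D$ completed in the play. Each stopped item is narrow in such a display, so it satisfies $y\le h^3(x)$. By (W2), the costs of the stopped rounds diverge.

The completed displays are pairwise distinct, so their lengths diverge too. This contradicts (W1) and proves Theorem 2. ∎

## 7. Proof of Theorem 3

By [5], ωB- and ωS-regular languages are effectively complements of each other. Both classes contain the ω-regular languages and are effectively closed under intersection.

The statement about trees therefore reduces to the statement about games: Eve chooses labels and transitions of a parity automaton for $\theta$, and Adam chooses directions. It suffices to show that in a game with an ωB-regular objective $L$, one player has a winning strategy and we can compute which. We reduce such a game to an ω-regular one.

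### 7.1 Algebraic preliminaries

An ωB-automaton is a nondeterministic automaton with counters that can be incremented and reset. A run is accepting if every counter is bounded and reset infinitely often. Fix such an automaton for $L$.

For a nonempty word $v$, let $f_q(v)$ be the least bound on the counters in a run on $v$ from $q$ to $q$ that resets every counter, or $\infty$ if there is no such run. Then:

**(7.1)** $w\in L$ iff for some state $q$ we can write $w=uv_1v_2\cdots$, where $u$ leads from the initial state to $q$ and $\sup_i f_q(v_i)<\infty$.

The functions $f_q$ are definable in cost MSO on finite words. We use Colcombet's theory of such functions [9, Sections 3 and 4].

A *stabilisation monoid* is a finite ordered monoid $M$ with an operation $e\mapsto e^\sharp$ on its idempotents. Among its axioms are $e^\sharp\le e$, and $(ab)^\sharp=a(ba)^\sharp b$ whenever $ab$ and $ba$ are idempotent.

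For $n\ge2$, an *$n$-computation* on a nonempty word over $M$ is an ordered tree with values in $M$ whose leaves spell the word. Each inner node has one of these forms:

- two children with values $a,b$, and value $ab$;
- between 2 and $n$ children with the same idempotent value $e$, and value $e$;
- more than $n$ children with the same idempotent value $e$, and value $e^\sharp$. This is a *stabilisation node*.

The value of the computation is the value of its root. In an *under-computation*, each node may have any value $\le$ the prescribed one. In an *over-computation*, it may have any value $\ge$ the prescribed one.

**Fact 12** ([9]). Every nonempty word over $M$ has an $n$-computation of height at most $3|M|$. Moreover, one can compute a stabilisation monoid $M$, a map from letters to $M$, and sets $I_q\subseteq M$, such that for every height $p$:

1. For each $n$, the function $f_q$ is bounded on the words that have an $n$-under-computation of height at most $p$ with value outside $I_q$.
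2. For each $N$ there is $n$ such that $f_q>N$ on the words that have an $n$-over-computation of height at most $p$ with value in $I_q$.

List the $\mathcal J$-classes of $M$ as $J_1,\dots,J_m$, so that each $J_\ell\cup\dots\cup J_m$ is a two-sided ideal. Call a class *stable* if it contains an idempotent $e=e^\sharp$. We need two standard observations.

- If $e^\sharp$ is in the class of $e$, then $e^\sharp=e$. Indeed, $e^\sharp=ee^\sharp e$, so the two idempotents are $\mathcal H$-equivalent.
- In a stable class, every idempotent $f$ satisfies $f^\sharp=f$. Indeed, write $e=ab$ and $f=ba$, where $e=e^\sharp$ lies in the class. Then $f^\sharp=be^\sharp a=f$.

### 7.2 Parses

A *parse* of an infinite word arranges it into blocks of levels $0,\dots,m$. The level-0 blocks are the letters. They are closed, and their values are their images in $M$.

For $\ell\ge1$, the closed blocks of level $\ell-1$ are grouped consecutively as the children of level-$\ell$ blocks. The last level-$\ell$ block may remain open forever. Each closed block has a value in $M$, recorded at its last position. A parse is thus an annotation over a finite alphabet.

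A parse is *legal* if the following hold at each level $\ell\ge1$.

- **(P1)** The value of a closed block is in $J_{\ell+1}\cup\dots\cup J_m$ and is $\le$ the product of its children's values.
- **(P2)** The product of the first $j$ children of a block is in $J_\ell$, unless the block closes with its $j$-th child.
- **(P3)** If $J_\ell$ is not stable, no block has infinitely many children.

For an occurrence $v$ of a nonempty factor, let $\mathrm{val}(v)$ be the product of the values of the maximal closed blocks contained in $v$, maximality being taken in the block hierarchy. These blocks form at most $2m$ groups of consecutive siblings.

Let $L'$ consist of the legally parsed words of the form $uv_1v_2\cdots$ where, for some $q$, the word $u$ leads from the initial state to $q$ and $\mathrm{val}(v_i)\notin I_q$ for all $i$. This language is MSO-definable, hence ω-regular.

The *canonical parse* is defined as follows. A level-$\ell$ block starting at position $r$ closes as soon as its children's values have an $(r+2)$-computation of height at most $3|M|$ with value outside $J_\ell$. The block receives that value, with any fixed rule for breaking ties. The annotation at each position depends only on the word up to that position.

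**Lemma 13.** If $w\in L$, then $w$ with its canonical parse is in $L'$.

*Proof.* The value of a computation is $\le$ the product of its leaves, and it belongs to every two-sided ideal containing them. This gives (P1).

Suppose a block does not close with its $j$-th child. Take an $(r+2)$-computation of height at most $3|M|$ on its first $j$ children. The root value is in $J_\ell$, so all node values are in $J_\ell$. Each stabilisation node therefore has $e^\sharp=e$, and the root value is the ordinary product. This gives (P2). For large $j$, the height bound forces a stabilisation node, so $J_\ell$ is stable. This gives (P3).

Take a factorisation as in (7.1). An $n'$-computation is an $n$-over-computation whenever $n\le n'$. By induction on levels, each closed block starting after position $n$ has an $n$-over-computation of bounded height with its recorded value.

A group of siblings can be combined into its ordinary product by an $n'$-computation, where $n'$ exceeds both $n$ and the size of the group. The at most $2m$ groups can be combined by binary nodes. So every $v_i$ starting after position $n$ has an $n$-over-computation with value $\mathrm{val}(v_i)$, of height depending only on $M$.

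By Fact 12(2), $\mathrm{val}(v_i)\notin I_q$ for all sufficiently large $i$. Absorb the earlier factors into $u$. ∎

**Lemma 14.** Suppose a parsed word is in $L'$ and, for some $n\ge2$, every block at a level $\ell$ with $J_\ell$ not stable has at most $n$ children. Then the underlying word is in $L$.

*Proof.* We first show that every group of consecutive children of a level-$\ell$ block has an $n$-computation of height at most $3|M|+1$ whose value is its ordinary product.

If $J_\ell$ is not stable, the group is too short to contain a stabilisation node. If $J_\ell$ is stable, set the last member aside. By (P1) and (P2), all factors of the remainder have products in $J_\ell$, where stabilisation changes nothing. Take a computation on the remainder, if it is nonempty, and attach the last member by a binary node.

By (P1) and induction on levels, every factor $v$ now has an $n$-under-computation with value $\mathrm{val}(v)$, of height depending only on $M$. Apply Fact 12(1) and (7.1). ∎

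### 7.3 Solving the game

Modify the game so that the player with objective $L$ also writes a parse annotation after each letter, and has objective $L'$. This is an ω-regular game, so its winner is computable.

Suppose that player wins it, and fix a finite-memory winning strategy. Blocks at levels with a non-stable class have a uniformly bounded number of children. Otherwise two children of one such block would end in the same configuration while the block is still open. The opponent could then repeat the segment between them forever and violate (P3). By Lemma 14, the strategy wins the original game.

Suppose the opponent wins it. She can use her strategy in the original game by supplying the canonical parse herself, since this parse depends only on the past. The parsed play is outside $L'$, so by Lemma 13 the play is outside $L$.

The two games have the same winner, which proves Theorem 3. ∎
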